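\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}

\title{On tensors with more than one best rank one approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N07, 14P05, 15A18, 15A69, 58K05}

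\begin{abstract}
A general real tensor has exactly one best rank one approximation. We determine the hypersurface along which uniqueness fails, for tensors of order $d\ge3$ of any format and any partial symmetry. It has one or two irreducible components, and we give a closed formula for its degree. For instance, the degree is $4$ for $2\times2\times2$ tensors, $66$ for ternary cubics and $3492$ for $3\times3\times3$ tensors. The formula comes from a factorization of the discriminant of the polynomial whose roots are the squared singular values. One of the factors defines the tensors with a degenerate critical rank one approximation. We show that it is irreducible, and we compute its degree in every format.
\end{abstract}

\maketitle

\section{Introduction}

For $1\le i\le s$, let $V_i=\C^{n_i+1}$, with $n_i\ge1$, carry the standard bilinear form $\langle\ ,\ \rangle$ and the quadratic form $q(v)=\langle v,v\rangle$. Fix positive integers $\mu=(\mu_1,\dots,\mu_s)$ and put
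\[
W=S^{\mu_1}V_1\otimes\cdots\otimes S^{\mu_s}V_s,\qquad X=\PP(V_1)\times\cdots\times\PP(V_s).
\]
For $J\subset[s]=\{1,\dots,s\}$ we write $\mu_J=\sum_{j\in J}\mu_j$ and $n_J=\sum_{j\in J}n_j$. The order of the tensors in $W$ is $d=\mu_{[s]}$, and the dimension of $X$ is $n=n_{[s]}$. The map $x\mapsto x^\mu=x_1^{\mu_1}\otimes\cdots\otimes x_s^{\mu_s}$ embeds $X$ in $\PP(W)$ as a Segre--Veronese variety. We identify $W$ with its dual through the Frobenius form $\langle x^\mu,y^\mu\rangle=\prod_i\langle x_i,y_i\rangle^{\mu_i}$. A tensor $t\in W$ is then a multihomogeneous polynomial $t(x)=\langle t,x^\mu\rangle$.

A point $x\in X$ is a \emph{singular tuple} of $t$ if, for every $i$, the gradient $\nabla_it(x)\in V_i$ is a multiple of $x_i$. When all the $q(x_i)$ are non-zero, its \emph{squared singular value} is
\[
\sigma^2=\frac{t(x)^2}{q(x_1)^{\mu_1}\cdots q(x_s)^{\mu_s}}.
\]
These notions are due to Lim \cite{Lim} and Qi \cite{Q}. If $t$ is real, its \emph{best rank one approximations} are the tensors $t(x)x^\mu$, where $x$ maximizes $|t(x)|$ among the tuples of real unit vectors. Every such $x$ is a singular tuple.

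Friedland and Ottaviani \cite{FO} found the number $N$ of singular tuples of a general tensor, which is the Euclidean Distance (ED) degree of $X$ in the sense of \cite{DHOST}. They also proved that almost every real tensor has only one best rank one approximation. Hence the \emph{medial axis}
\[
\mathcal M=\{t\in W_\R\mid t\text{ has at least two best rank one approximations}\},
\]
which is semialgebraic, lies in an algebraic hypersurface (see also \cite{FS}). These arguments do not identify the hypersurface. The problem that we solve is to find its components and their degrees. More precisely, we determine the union $\mathcal M^1\subset W$ of the codimension one components of the Zariski closure of $\mathcal M$. We always assume that $d\ge3$.

For an arbitrary variety, Horobe\c{t} and Weinstein \cite{HW} related the medial axis to the discriminant of the polynomial whose roots are the critical values of the squared distance. This \emph{ED polynomial} is studied further in \cite{OS}. Two of its roots may meet because two critical points merge, or because two distinct critical points have the same value. The first event defines the \emph{ED discriminant}, or focal locus. Its degree was studied by Catanese and Trifogli \cite{CT} for varieties in general position with respect to the isotropic quadric, a hypothesis that fails for $X$. For $s=1$ it is the degree of the eigendiscriminant of Abo, Seigal and Sturmfels \cite{ASS}. To our knowledge, there was no formula for this degree in arbitrary format, and no formula for the degree of $\mathcal M^1$ even for symmetric tensors.

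Call a singular tuple $x$ of $t$ \emph{regular} if $t(x)\neq0$ and $q(x_i)\ne0$ for all $i$, and \emph{special} otherwise. A regular tuple is \emph{degenerate} if it is a degenerate critical point of the function $\sigma^2$ on $X$. A \emph{tie} is a pair of distinct regular tuples with the same value of $\sigma^2$. We denote by $\Delta$, respectively $B$, the reduced equation of the codimension one part of the closure of the set of tensors that have a degenerate regular tuple, respectively a tie.

Our formulas involve the following varieties, used by Sodomaco in \cite{Sod1,Sod2} to compute the product of the singular values of symmetric and of binary tensors:
\[
X_J=\{x\in X\mid q(x_j)=0\text{ for all }j\in J\},\qquad J\subset[s].
\]
They are smooth. Let $X_J^\vee\subset W$ be the cone over the dual variety of $X_J$. Let $f_J$ be its reduced equation if it is a hypersurface, and $f_J=1$ if it is not. Thus $f_\emptyset$ is the hyperdeterminant, or its partially symmetric analogue. The degrees $\delta_J=\deg f_J$ are given by the classical formula \eqref{eq:deltaJ} below. We set
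\[
\alpha=\sum_{\mu_J>2}(\mu_J-2)\,\delta_J,\qquad\beta=\sum_{\mu_J=2}\delta_J,\qquad
P_t(z)=\prod_{\mu_J>2}f_J(t)^{\mu_J-2}\cdot\prod_{k=1}^N(z-\sigma_k^2),
\]
where $\sigma_1^2,\dots,\sigma_N^2$ are the squared singular values of a general $t$. This is the ED polynomial of the dual variety of $X$.

A correction term is needed when the tensors are matrices of binary forms. We say that $I\subset[s]$ is \emph{exceptional} if $\mu_I=2$ and $n-n_I=1$. In this case let $m=1+\min_{i\in I}n_i$ and
\begin{equation}\label{eq:eI}
e_I=\begin{cases}
\binom{m+1}{3}&\text{if }I=\{a\},\\[2pt]
4\binom{m+1}{3}&\text{if }I=\{a,b\}\text{ and }n_a\ne n_b,\\[2pt]
4\binom{m+1}{3}-m(m-1)&\text{if }I=\{a,b\}\text{ and }n_a=n_b.
\end{cases}
\end{equation}

\begin{thm*}
Assume that $d\ge3$.
\begin{enumerate}
\item The coefficients of $P_t$ are polynomials in $t$. Up to a non-zero constant,
\begin{equation}\label{eq:fact}
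\Disc_zP_t=\Delta(t)^3\,B(t)^2\prod_{\mu_J=2}f_J(t),
\end{equation}
and the polynomials $\Delta$, $B$ and $f_J$ are pairwise coprime.
\item The polynomial $\Delta$ is irreducible, and
\begin{equation}\label{eq:degrees}
\deg\Delta=\sum_{J\subset[s]}(n-n_J)\,\delta_J-\beta,\qquad
\deg B=(N-1)(N+\alpha)-\frac{3\deg\Delta+\beta}{2}.
\end{equation}
\item The hypersurface $\mathcal M^1$ has degree
\begin{equation}\label{eq:medial}
\deg\mathcal M^1=\deg B-2(d-2)\sum_{I\ \mathrm{exceptional}}e_I.
\end{equation}
It is irreducible if some $\mu_i$ is odd. Otherwise it has exactly two components, and one of them has degree $(N-1)(N+\alpha)/2$.
\end{enumerate}
\end{thm*}

In the product formula of \cite{Sod2}, the polynomial $f_J$ has exponent $2-\mu_J$. So the $f_J$ that occur in \eqref{eq:fact} are exactly those that are absent from the product of the singular values. For $s=1$ the result reads as follows.

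\begin{corollary}\label{cor:sym}
For forms of degree $d\ge3$ in $m\ge2$ variables,
\[
\deg\mathcal M^1=(N-1)(2\delta-N)-\frac32(m-1)\delta,\qquad\text{where}\quad N=\frac{(d-1)^m-1}{d-2},\quad\delta=m(d-1)^{m-1}.
\]
\end{corollary}

Some ingredients of the proof are known. The exponents $3$ and $2$ for a caustic and a Maxwell stratum are classical in singularity theory. The exponents $2-\mu_J$ are Sodomaco's (see \cite{Sod1,Sod2}, and \cite{Sod3} for other formats). We rederive them because we need a local normal form. The Riemann--Hurwitz computation in Section~\ref{sec:main} is of the kind used for discriminants of vector bundles in \cite{ASS,ALS}. The main work is to find out what happens in codimension one, although $W$ is too small for the usual general position arguments. We do this by looking at the normal vector of a hypersurface of $W$, which is itself a tensor. It has rank one for $f_J=0$, rank two for $B=0$, and rank at least three for $\Delta=0$.

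Section~\ref{sec:setup} describes the variety of singular tuples. Sections~\ref{sec:regular} and~\ref{sec:special} contain the local analysis of regular and of special tuples. In Section~\ref{sec:components} we find the irreducible factors of $B$ and select those that define $\mathcal M^1$. The Main Theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} gives examples.

\section{The variety of singular tuples}\label{sec:setup}

We view $W$ inside a tensor product of $d$ vector spaces, which we call \emph{slots}. The word \emph{rank} refers to this larger space. For $x\in X$, let $T_{x,i}\subset W$ be the space of derivatives of $x^\mu$ with respect to $x_i$. The affine tangent space $T_x=\sum_iT_{x,i}$ has dimension $n+1$. For $x,y\in X$ let $I(x,y)=\{i\mid x_i\ne y_i\text{ in }\PP(V_i)\}$.

\begin{lemma}\label{lem:linear}
Let $x\neq y$ be points of $X$, and let $I=I(x,y)$.
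\begin{enumerate}
\item We have $T_x\cap T_y\subset\sum_{i\in I}T_{x,i}$. The intersection is zero if $\mu_I\ge3$, and it has dimension $|I|$ if $\mu_I=2$. If $\mu_I\ge2$, then $y^\mu\notin T_x$.
\item Let $\mu_I\ge2$ and $ab\ne0$. Then $ax^\mu+by^\mu$ has rank two. If it equals $a'x'^\mu+b'y'^\mu$, then $x'_i$ and $y'_i$ lie in the span of $x_i,y_i$ for all $i$. If moreover $\mu_I\ge3$, then $\{x',y'\}=\{x,y\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a basis of each $V_i$ that contains $x_i$, and also $y_i$ when $i\in I$. Then $x^\mu$ and $y^\mu$ are monomials that differ in $\mu_I$ letters, and $T_x$ is spanned by the monomials that differ from $x^\mu$ in at most one letter. This gives (1).

For (2), a flattening that separates two slots of $I$ has rank two. A decomposition of minimal length uses, in each slot, only vectors from the image of the corresponding flattening. If $\mu_I\geq3$, divide the slots into three groups, each containing a slot of $I$. Kruskal's theorem \cite{K} says in particular that $u_1\otimes v_1\otimes w_1+u_2\otimes v_2\otimes w_2$ has no other decomposition of length two when each of the three pairs of vectors is independent.
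\end{proof}

Let $h_i$ be the hyperplane class of the $i$-th factor of $X$, and let $L=\sum_i\mu_ih_i$. Following \cite{FO}, consider the bundle of rank $n$
\[
E=\bigoplus_{i=1}^s\big(V_i\otimes\OO/\OO(-h_i)\big)\otimes\OO(L-h_i).
\]
The gradients $\nabla_it(x)$, taken modulo $x_i$, define a section of $E$ over $W\times X$. Let $Z$ be its zero scheme and $\pi\colon Z\to W$ the projection. The fibre over $t$ consists of the singular tuples of $t$.

\begin{lemma}\label{lem:Z}
Let $x\in X$ and $J=\{j\mid q(x_j)=0\}$. Then $x$ is a special singular tuple of $t$ if and only if the hyperplane $t$ is tangent to $X_J$ at $x$. The scheme $Z$ is irreducible of dimension $\dim W$, and it is smooth where all the $q(x_i)$ are non-zero. The map $\pi$ is surjective, and its fibres are finite outside a subset of codimension at least two.
\end{lemma}
\begin{proof}
Giving the restriction of $t$ to $T_x$ is the same as giving vectors $g_i=\nabla_it(x)/\mu_i$ such that $\langle g_i,x_i\rangle$ does not depend on $i$. The common value is $t(x)$. The point $x$ is a singular tuple when $g_i=\lambda_ix_i$, and then $t(x)=\lambda_iq(x_i)$ for all $i$.

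If $J=\emptyset$, this imposes $n$ independent linear conditions on $t$. So over this open subset of $X$ the scheme $Z$ is a vector bundle of total dimension $\dim W$. Moreover $t(x)=0$ exactly when $t\perp T_x$.

If $J\ne\emptyset$, the conditions are that $t(x)=0$, that $g_i=0$ for $i\notin J$, and that $g_j\in\C x_j$ for $j\in J$. They express tangency to $X_J$. These pairs $(t,x)$ form a set of dimension $\dim W-1$. Every component of $Z$ has dimension at least $\dim W$, so $Z$ is irreducible.

Every real tensor has a singular tuple, hence the proper map $\pi$ is surjective. The union of the positive dimensional components of its fibres is a proper closed subset of $Z$. Its image therefore has codimension at least two.
\end{proof}

In particular, a general tensor has $N=\deg\pi$ singular tuples, all regular and non-degenerate. Near a regular tuple we can choose representatives in the irreducible variety
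\[
S=\{(x_1,\dots,x_s)\in V_1\times\cdots\times V_s\mid q(x_i)=1\text{ for all }i\},
\]
and put $\sigma=\sigma_x=t(x)$. Since $x$ is a critical point of $t|_S$, we have on $Z$
\begin{equation}\label{eq:dsigma}
d\sigma=\langle x^\mu,dt\rangle.
\end{equation}
The tensors $x^\mu$ and $y^\mu$ are independent for $x\ne y$ in $X$. By \eqref{eq:dsigma}, a general tensor has no tie.

From now on, $H\subset W$ denotes an irreducible hypersurface, $t_0$ a general point of $H$, and $\nu_H\in W$ a non-zero vector orthogonal to the tangent space of $H$ at $t_0$. The fibre $\pi^{-1}(t_0)$ is finite. Each of its points is a general point of a component of $\pi^{-1}(H)$, and extends to a local holomorphic section of $\pi$ over $H$. As $t_0$ is general, a tie or a degeneracy at $t_0$ persists along these sections.

\begin{lemma}\label{lem:normal}
Suppose that $\{x,y\}$ is a tie of $t_0$, with $\sigma_x=\pm\sigma_y$. Then $\mu_{I(x,y)}\ge2$, and $\nu_H$ is proportional to $x^\mu\mp y^\mu$. In particular $\nu_H$ has rank two.
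\end{lemma}
\begin{proof}
If $I(x,y)=\{i\}$ and $\mu_i=1$, then $\nabla_it_0(x)$ is a non-zero multiple of both $x_i$ and $y_i$, which is impossible. The function $\sigma_x\mp\sigma_y$ vanishes on $H$ near $t_0$. Now apply \eqref{eq:dsigma} along the two sections, and then Lemma~\ref{lem:linear}(2).
\end{proof}

\section{On the collisions of regular tuples}\label{sec:regular}

A tensor with a singular tuple $x\in S$ can be written uniquely as $t=\sigma x^\mu+w$ with $w\perp T_x$. Let $\mathcal N=\{(x,w)\mid x\in S,\ w\perp T_x\}$. This is an irreducible variety with Zariski dense real points, and $\mathcal N\times\C$ is an \'etale cover of an open subset of $Z$.

A tangent vector to $S$ at $x$ is a tuple $v=(v_i)$ with $v_i\perp x_i$. We identify it with the corresponding derivative of $x^\mu$, which lies in $T_x$. Its \emph{weight} is $\mu_I$, where $I=\{i\mid v_i\ne0\}$ is its support. The Hessian of $t|_S$ at $x$ is
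\[
(v,v')\longmapsto\langle(A_w-\sigma)v,v'\rangle,\qquad\text{where}\quad\langle A_wv,v'\rangle=\langle w,\II(v,v')\rangle.
\]
Here $\II(v,v')$ is the sum, over all ordered pairs of distinct slots $(a,b)$, of the tensors obtained from $x^\mu$ by putting $v$ in slot $a$ and $v'$ in slot $b$. The kernel of $d\pi$ is isomorphic to $\ker(A_w-\sigma)$, and the Jacobian of $\pi$ is $\det(\sigma-A_w)$ up to a unit.

Divide the self-adjoint operator $A_w$ into blocks indexed by $[s]\times[s]$. The block $(i,i)$ vanishes when $\mu_i=1$. As $w$ varies there is no other constraint on $A_w$.

\begin{proposition}\label{pro:fold}
Suppose that $t_0\in H$ has a degenerate regular tuple $x$.
\begin{enumerate}
\item The map $\pi$ has ramification index two at $(t_0,x)$. If $\sigma_+$ and $\sigma_-$ are the values on the two sheets, then $(\sigma_+^2-\sigma_-^2)^2$ vanishes to order three along $H$.
\item The tensor $\nu_H$ has rank at least three, and $t_0$ has no other degenerate regular tuple.
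\item No other irreducible hypersurface satisfies the hypothesis.
\end{enumerate}
\end{proposition}
\begin{proof}
The point $(t_0,x)$ is a general point of a component $R$ of the divisor $\det(\sigma-A_w)=0$ in $\mathcal N\times\C$. This equation is monic in $\sigma$, so $R\to\mathcal N$ is finite and surjective.

(1) Since $R$ dominates $H$, in suitable local coordinates $\pi$ is $(\zeta_1,\zeta_2,\dots)\mapsto(\zeta_1^e,\zeta_2,\dots)$ with $e\ge2$. Hence $\ker(A_w-\sigma)$ is a line $\C v$ at the general point of $R$, and $\det(\sigma-A_w)$ vanishes to order $e-1$ along $R$. The points of $R$ that lie over real points of $\mathcal N$ are Zariski dense in $R$. At these points $A_w$ is diagonalizable, so an eigenvalue with a one-dimensional eigenspace is simple. Therefore $e=2$.

Let $\tau=\zeta_1^2$, a local equation of $H$. The difference $\sigma_+-\sigma_-$ is odd in $\zeta_1$, so it equals $\zeta_1\varphi(t)$ with $\varphi$ holomorphic. Similarly $x_+^\mu-x_-^\mu=\zeta_1\omega(t)$, and $\omega(t_0)$ is a non-zero multiple of $v$. By \eqref{eq:dsigma},
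\[
d\varphi+\frac{\varphi}{2\tau}\,d\tau=\langle\omega,dt\rangle.
\]
It follows that $\varphi=\tau\psi$ with $\psi$ holomorphic, and that $\frac32\psi\,d\tau=\langle\omega,dt\rangle$ at $t_0$. Thus $\psi(t_0)\ne0$, and $\nu_H$ is proportional to $v$. Since $(\sigma_+-\sigma_-)^2=\tau^3\psi^2$ and $\sigma\ne0$, part (1) follows.

(2) We first show that $v$ has weight at least three. Suppose that $v$ is supported on a set $I$ with $\mu_I\le2$, and pick $k\notin I$. Then $v$ is an eigenvector of the block $(A_w)_{II}$ with eigenvalue $\sigma\neq0$, and it is killed by the block $(A_w)_{kI}$. The point $(x,w)$ is general in $\mathcal N$. So $(A_w)_{II}$ is zero, or a general symmetric matrix, or of the form $\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$ with $M$ general. Its non-zero eigenvalues are simple. The block $(A_w)_{kI}$ is general and independent of $(A_w)_{II}$, so it kills none of the corresponding eigenlines. This is a contradiction.

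Choose three slots $a,b,c$ in the support of $v$, and contract all the other slots with the entries of $x$. The tensor $v$ becomes
\[
v_a\otimes x_b\otimes x_c+x_a\otimes v_b\otimes x_c+x_a\otimes x_b\otimes v_c,
\]
which is well known to have rank three. If $y\ne x$ were another degenerate regular tuple, then $\nu_H$ would lie in $T_x\cap T_y$. By Lemma~\ref{lem:linear}(1), the weight of $v$ would be at most two.

(3) We claim that $w\mapsto A_wv$ is onto the tangent space of $S$ whenever $v$ has weight at least three. If $v'$ is orthogonal to the image, then $\II(v,v')=0$. This means that $v_a\otimes v'_b+v'_a\otimes v_b=0$ for all slots $a\ne b$. On the support of $v$ we get $v'_a=c_av_a$ with $c_a+c_b=0$. As there are three such slots, all the $c_a$ vanish. The same equations then give $v'=0$.

By the claim, the quadruples $(x,[v],w,\sigma)$ such that $v$ has weight at least three and $A_wv=\sigma v$ form a vector bundle over an open subset of the projectivized tangent bundle of $S$. Its image in $\mathcal N\times\C$ is irreducible, lies in $\det(\sigma-A_w)=0$, and contains the general point of $R$. So $R$ is the closure of this image, and $H$ is determined.
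\end{proof}

Next we describe a tie $\{x,y\}$ for which $I=I(x,y)$ has $\mu_I=2$. Call $a,b$ the two slots of $I$, and use the same unit vectors for $x$ and $y$ in the other slots. Contracting $t$ with these vectors gives a matrix $M$, which is symmetric if $|I|=1$. We have
\begin{equation}\label{eq:slice}
M^Tx_a=\sigma_xx_b,\quad Mx_b=\sigma_xx_a,\qquad M^Ty_a=\sigma_yy_b,\quad My_b=\sigma_yy_a.
\end{equation}
If $|I|=2$, we change the sign of $y_b$, if necessary, to get $\sigma_x=\sigma_y$. If $|I|=1$ it may happen that $\sigma_x=-\sigma_y$, and then we call the tie \emph{opposite}.

For a tie that is not opposite, let $\Gamma\subset X$ be the conic obtained from $x$ by putting $\xi_0x_a+\xi_1y_a$ and $\xi_0x_b+\xi_1y_b$ in the slots $a$ and $b$, with $\xi\in\PP^1$. By \eqref{eq:slice}, all the points of $\Gamma$ satisfy the singular tuple equations with index in $I$, and $\sigma^2$ is constant on $\Gamma$ where it is defined. The remaining singular tuple equations restrict to quadratic forms in $\xi$.

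\begin{proposition}\label{pro:tie}
Suppose that $t_0\in H$ has a tie $\{x,y\}$. Then $t_0$ has no degenerate regular tuple and no other tie, and $\sigma_x^2-\sigma_y^2$ vanishes to order one along $H$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:normal} and Proposition~\ref{pro:fold}(2), no regular tuple is degenerate. So $\sigma_x$ and $\sigma_y$ are holomorphic near $t_0$, and the order of vanishing follows from \eqref{eq:dsigma}.

Suppose that there is a second tie, and let $x'\notin\{x,y\}$ be one of its points. By Lemmas~\ref{lem:normal} and~\ref{lem:linear}(2), we have $\mu_{I(x,y)}=2$, and $x'_i$ lies in the span of $x_i,y_i$ for all $i$. If $\{x,y\}$ is opposite, the only eigenlines of $M$ in the span of $x_a,y_a$ are those of $x_a$ and $y_a$. This contradicts $x'\notin\{x,y\}$. Otherwise $x'\in\Gamma$, because $x'_b$ is proportional to $M^Tx'_a$. The quadratic forms above then have three zeros, so they vanish identically. Hence $\Gamma\subset\pi^{-1}(t_0)$, while this fibre is finite.
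\end{proof}

\section{On the singular values near a special tuple}\label{sec:special}

By Lemma~\ref{lem:Z}, if $t_0$ has a special tuple, then $H$ is a component of some $X_J^\vee$. We use two classical facts from \cite[Chapter 1]{GKZ}. First, an irreducible variety is determined by its dual. Second, if the dual is a hypersurface, then a general tangent hyperplane is tangent at exactly one point, the Hessian of the hyperplane section at that point is non-degenerate, and that point is the normal direction to the dual.

\begin{proposition}\label{pro:special}
Let $H$ be a component of $X_J^\vee$. Then $t_0$ has exactly one special tuple $x$, no degenerate regular tuple and no tie. The scheme $Z$ is smooth at $(t_0,x)$. Near this point there is a coordinate $g$ on $Z$, whose zero set is $\pi^{-1}(H)$, such that
\[
\sigma^2=g^{2-\mu_J}\cdot\mathrm{unit},\qquad q(x_j)=g\cdot\mathrm{unit}\quad(j\in J),\qquad q(x_i)=\mathrm{unit}\quad(i\notin J).
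\]
\begin{enumerate}
\item If $\mu_J\ne2$, then $\pi$ is \'etale at $(t_0,x)$.
\item If $\mu_J=2$, then $\pi$ has ramification index two at $(t_0,x)$. On the two sheets, $(\sigma_+^2-\sigma_-^2)^2$ vanishes to order one along $H$. The value of $\sigma^2$ at $(t_0,x)$ is not the squared singular value of a regular tuple of $t_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The components of the varieties $X_K$, for $K\subset[s]$, are pairwise distinct, and so are their duals. Hence $t_0\notin X_K^\vee$ for $K\ne J$, and the only special tuple is the point $x$ at which $t_0$ is tangent to $X_J$. Its isotropic entries are those indexed by $J$. The vector $\nu_H=x^\mu$ has rank one. So Lemma~\ref{lem:normal} and Proposition~\ref{pro:fold}(2) exclude ties and degenerate regular tuples.

We choose coordinates on $X$ centred at $x$. For $i\notin J$ we use unit representatives, depending on local coordinates $\eta_i$. For $j\in J$ we take linear coordinates $(a_j,\eta_j,b_j)$ on $V_j$ in which $q=a_jb_j+\eta_j\cdot\eta_j$ and $x_j=(1,0,0)$. We use the representatives $(1,\eta_j,u_j-\eta_j\cdot\eta_j)$, on which $q$ equals $u_j$. Let $F(t,u,\eta)$ be the value of $t$ at the point with coordinates $(u,\eta)$.

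For $j\in J$, a basis of $V_j$ is given by the representative itself and its derivatives with respect to $\eta_j$ and $u_j$. In this basis the differentials of $t$ and $q$ are $(\mu_jF,F_{\eta_j},F_{u_j})$ and $(2u_j,0,1)$. So the equations of the scheme $Z$ are
\[
F_\eta=0,\qquad\mu_jF=2u_jF_{u_j}\quad(j\in J),
\]
and $\sigma^2=F^2/\prod_{j\in J}u_j^{\mu_j}$. The Hessian $F_{\eta\eta}$ is invertible at $(t_0,0,0)$. We solve $F_\eta=0$ for $\eta=\eta(t,u)$ and put
\[
G(t,u)=F(t,u,\eta(t,u))=\tau(t)+\sum_{j\in J}c_j(t)u_j+G_2(t,u)+O(u^3),
\]
where $G_2$ is quadratic in $u$. We have $d\tau=\langle x^\mu,dt\rangle$ at $t_0$, and $\tau$ is a local equation of $H$. Also $c_j(t_0)\ne0$, because $t_0\notin X_{J\setminus\{j\}}^\vee$.

The functions $u_jG_{u_j}$ can therefore replace the $u_j$ as coordinates. Introduce the variable $g=G$. The equations $2u_jG_{u_j}=\mu_jg$ determine $u$ as a function of $(t,g)$, with $u_j=\frac{\mu_j}{2c_j}g+O(g^2)$. Since $G=\tau+\sum_ju_jG_{u_j}-G_2+O(u^3)$, the one remaining equation $g=G$ becomes
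\begin{equation}\label{eq:local}
\tau(t)=\Big(1-\frac{\mu_J}{2}\Big)g+\kappa(t)g^2+O(g^3),\qquad\kappa(t)=G_2\Big(t,\Big(\frac{\mu_j}{2c_j}\Big)_{j\in J}\Big).
\end{equation}
As $d\tau\ne0$, this hypersurface is smooth and $g$ is a coordinate on it. We obtain the stated expressions for $\sigma^2$ and $q(x_j)$, and part (1).

Now let $\mu_J=2$. We claim that $\kappa(t_0)\ne0$. The group $\prod_i\mathrm O(V_i)$ is transitive on the points of $X$ whose isotropic entries are exactly those indexed by $J$. So $t_0$ is general among the tensors tangent to $X_J$ at $x$. One such tensor is the form $\prod_{j\in J}b_j^{\mu_j}\prod_{i\notin J}\langle x_i,\cdot\,\rangle^{\mu_i}$. Its Taylor expansion is $\prod_{j\in J}u_j^{\mu_j}$ plus terms of order at least three. Adding a multiple of it to $t_0$ leaves the $c_j$ unchanged, and adds the same multiple of $\prod_{j\in J}u_j^{\mu_j}$ to $G_2$. This changes $\kappa$, and the claim follows.

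By \eqref{eq:local} the ramification index is two. On $Z$ we have $d\log\sigma^2=2\,d_tF/F$, where $d_t$ is the differential with $(u,\eta)$ fixed. Over a line through $t_0$ transversal to $H$ this gives
\[
d\log\sigma^2=\frac{2(1+O(g))}{g}\,d\tau=\big(4\kappa(t_0)+O(g)\big)\,dg.
\]
Hence $(\sigma_+^2-\sigma_-^2)^2$ has a simple zero along $H$.

Finally, on $g=0$ the function $\sigma^2$ equals $\prod_{j\in J}(2c_j/\mu_j)^{\mu_j}$. At $t_0$ we have
\[
dc_j=d_tF_{u_j}-F_{u_j\eta}F_{\eta\eta}^{-1}d_tF_\eta,
\]
and this linear form on $W$ is the pairing with a vector of $T_x$. Suppose that a regular tuple $y$ had the same value of $\sigma^2$. Differentiating along $H$ and using \eqref{eq:dsigma}, we would get $y^\mu\in T_x+\C\nu_H=T_x$. But $J\subset I(x,y)$, so this contradicts Lemma~\ref{lem:linear}(1).
\end{proof}

\section{On the irreducible factors of $B$}\label{sec:components}

By Proposition~\ref{pro:tie}, the general point of a component of $B=0$ has a unique tie $\{x,y\}$. We call $I(x,y)$ the \emph{type} of the component. For each sign, let $H_\pm\subset W$ be the closure of the set of tensors that have singular tuples $x,y\in S$ with $\mu_{I(x,y)}\ge3$ and $\sigma_x=\pm\sigma_y$.

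\begin{proposition}\label{pro:main components}
The sets $H_+$ and $H_-$ are irreducible hypersurfaces. They are equal if and only if some $\mu_i$ is odd. They are the components of $B=0$ whose type $I$ satisfies $\mu_I\ge3$, and
\[
\mathcal M^1=H_+\cup H_-.
\]
\end{proposition}
\begin{proof}
For given $x,y$, the conditions on $t$ are $t-\sigma x^\mu\perp T_x$ and $t\mp\sigma y^\mu\perp T_y$ for some $\sigma\in\C$. Since $T_x\cap T_y=0$, they define a linear space of codimension $2n+1$. The triples $(t,x,y)$ thus form a vector bundle over an open subset of $S\times S$, of total dimension $\dim W-1$. So $H_\pm$ is irreducible of dimension at most $\dim W-1$.

Take real $x,y\in S$ with $x_i\perp y_i$ for all $i$, and let $t_*=x^\mu\pm y^\mu$. For a real $z\in S$, let $p_a=|\langle x_a,z_a\rangle|$ and $r_a=|\langle y_a,z_a\rangle|$ in each slot $a$. Then $p_a^2+r_a^2\le1$, and
\[
|t_*(z)|\le\prod_ap_a+\prod_ar_a\le\max(p_3,r_3)\,(p_1p_2+r_1r_2)\le1.
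\]
If $|t_*(z)|=1$, then $p_3=1$ or $r_3=1$. So one of the two products is $0$ and the other is $1$. Hence $x$ and $y$ are the only maximizers of $|t_*|$ in $X(\R)$. They are non-degenerate, because $A_w=0$ at both points when $d\ge3$.

For real $t$ near $t_*$, the maximum of $|t|$ is therefore attained at the continuation of $x$ or of $y$. By \eqref{eq:dsigma}, the equation $\sigma_x=\pm\sigma_y$ defines a smooth real hypersurface through $t_*$, and it lies in $\mathcal M\cap H_\pm$. So $H_\pm$ is a hypersurface contained in $\mathcal M^1$. It follows that $H_+$ and $H_-$ are the components of $B=0$ with $\mu_I\ge3$.

If $\mu_i$ is odd, changing the sign of $y_i$ shows that $H_+=H_-$. If all the $\mu_i$ are even, then $\sigma$ does not depend on the unit representatives. In this case $H_+\ne H_-$, by the uniqueness of the tie.

Conversely, let $H$ be a component of $\mathcal M^1$. Then $\mathcal M\cap H$ is Zariski dense in $H$, so we may take $t_0\in\mathcal M$. Two maximizers of $|t_0|$ form a tie, of some type $I$. Suppose that $\mu_I=2$. The tie is not opposite, by Lemma~\ref{lem:count} below. All the real points of the conic $\Gamma$ are then maximizers, hence singular tuples. This contradicts the finiteness of $\pi^{-1}(t_0)$. So $\mu_I\ge3$.
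\end{proof}

\begin{lemma}\label{lem:count}
If a component of $B=0$ has type $I$ with $\mu_I=2$, then its tie is not opposite and $I$ is exceptional.
\end{lemma}
\begin{proof}
The pairs $(x,y)$ with $I(x,y)=I$ depend on $n+n_I$ parameters. For a tensor with such a tie, the restriction to $T_x+T_y$ is determined by $\sigma_x$ and a sign. By Lemma~\ref{lem:linear}(1), this imposes at least $2n+1-|I|$ conditions.

If $|I|=2$, then \eqref{eq:slice} gives the further condition $\langle x_a,y_a\rangle=\langle x_b,y_b\rangle$. So for either value of $|I|$ the tensors form a set of codimension at least $n-n_I$. For opposite ties there is the additional condition $x_a\perp y_a$, and the codimension is at least $n-n_I+1$. Since $n-n_I\ge1$, the statement follows.
\end{proof}

It remains to measure the exceptional components. For $\mu_I=2$, let $U=\bigotimes_{i\in I}S^{\mu_i}V_i$. This is a space of symmetric $m\times m$ matrices, or of $m\times m'$ matrices with $m\le m'$. Put $\Phi(M)=M$ in the first case and $\Phi(M)=MM^T$ in the second, and define
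\[
D=\{(M,\lambda)\in U\times\C\mid\lambda\ne0,\ \dim\ker(\Phi(M)-\lambda)\ge2\}.
\]
We use Giambelli's formula \cite{HT}: if a symmetric $m\times m$ matrix of forms of degree $k$ on $\PP^3$ has corank at least two along a finite scheme, then this scheme has length $k^3\binom{m+1}{3}$.

\begin{lemma}\label{lem:D}
The set $D$ has pure codimension three. At the general point of each component, $\ker(\Phi(M)-\lambda)$ is a plane on which $q$ is non-degenerate. The push-forward of $D$ to $U$ is a cycle of codimension two whose degree is the number $e_I$ in \eqref{eq:eI}.
\end{lemma}
\begin{proof}
In the symmetric case, $D$ is an open subset of the product of $\C$ and the irreducible variety of symmetric matrices of corank at least two. Everything follows from Giambelli's formula with $k=1$, applied to $M-\lambda$ with $M$ in a general plane of $\PP(U)$.

Consider the rectangular case, and let $\Lambda\subset\ker(MM^T-\lambda)$ be a subspace, with $\lambda\ne0$. Then $\Lambda\cap\ker M^T=0$. We claim that $M\mapsto MM^T|_\Lambda$ is a submersion, at $M$, to the space of restrictions to $\Lambda$ of symmetric matrices. A linear form on that space is a symmetric tensor $\Theta$ with zero image in $S^2(\C^m/\Lambda)$. If it kills the image of the differential, then $M^T\Theta=0$, that is, $\Theta\in S^2(\ker M^T)$. This space injects into $S^2(\C^m/\Lambda)$, so $\Theta=0$.

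By the claim, $(M,\lambda)\mapsto MM^T-\lambda$ is transversal to the rank strata where $\lambda\ne0$. Moreover, the kernel defines a submersion from the corank two locus to the Grassmannian of planes. This proves the first two assertions.

Let $\Pi\subset\PP(U)$ be a general plane, and let $e$ be the degree that we want. Apply Giambelli's formula to $MM^T-\sigma^2$ on the space $\PP^3$ of pairs $(M,\sigma)$ with $M$ in the cone over $\Pi$. There are $2e$ points with $\sigma\ne0$, and they are reduced.

The points with $\sigma=0$ are the $M\in\Pi$ for which $MM^T$ has corank at least two. Among the matrices of rank $m$ this happens in codimension three, because $\Phi$ is a submersion there. The matrices of smaller rank form an irreducible variety of codimension $m'-m+1$, and $MM^T$ has corank one at its general point. So if $m'>m$ there are no points with $\sigma=0$, and $2e=8\binom{m+1}{3}$.

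If $m'=m$, the points with $\sigma=0$ are the $M\in\Pi$ of rank $m-1$ whose kernel is spanned by an isotropic vector $k$. If $Q\subset\PP^{m-1}$ is the isotropic quadric, their number is $\int_Qc_{m-2}(\OO(1)^{\oplus m})=m(m-1)$. At such a point, $\ker MM^T$ has a basis $u_1,u_2$ with $M^Tu_1=0$ and $M^Tu_2=k$, and $q(u_1)\ne0$ by generality. The local equations are the three entries of a Schur complement. Their linear parts in the variables $\dot M$ and $\sigma^2$ are
\[
-\sigma^2q(u_1),\qquad\langle u_1,\dot Mk\rangle-\sigma^2\langle u_1,u_2\rangle,\qquad2\langle u_2,\dot Mk\rangle-\sigma^2q(u_2).
\]
These are independent when $\dot M$ ranges over the tangent plane of $\Pi$. So each such point has length two in $\PP^3$, and $2e+2m(m-1)=8\binom{m+1}{3}$.
\end{proof}

\begin{proposition}\label{pro:exceptional}
If $I$ is exceptional, the components of $B=0$ of type $I$ have total degree $2(d-2)e_I$.
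\end{proposition}
\begin{proof}
Let $k$ be the only index outside $I$. A tensor $t$ is a binary form $x_k\mapsto M(x_k)$ of degree $d-2$ with values in $U$. Let $Y$ be the set of triples $(t,x_k,\lambda)$ such that $(M(x_k),\lambda)\in D$, up to rescaling of $x_k\neq0$ and $\lambda$. It has pure dimension $\dim W-1$. A tie of type $I$ that is not opposite determines a point of $Y$.

Conversely, take the general point of a component of $Y$. Then $q(x_k)\ne0$, and by Lemma~\ref{lem:D} we get a conic $\Gamma$ as in Section~\ref{sec:regular}, with only finitely many points that have an isotropic entry. The one remaining singular tuple equation is the restriction to $\Gamma$ of the derivative of $M$ in the direction $x_k^\perp$. This derivative is independent of $M(x_k)$, so the equation is a general binary quadric. Its two zeros form a tie of type $I$.

By the uniqueness of the tie, the push-forward of $Y$ to $W$ is the sum of the components of type $I$, each with multiplicity one. Restrict to a general line in $\PP(W)$. The map $(t,x_k)\mapsto M(x_k)$ becomes a general map $\PP^1\times\PP^1\to\PP(U)$ of bidegree $(1,d-2)$. It pulls back a cycle of codimension two and degree $e_I$ to $2(d-2)e_I$ points.
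\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{lemma}\label{lem:RH}
The following identities hold:
\[
2N=\sum_{J\subset[s]}(2-\mu_J)\,\delta_J,\qquad\deg\Delta+\beta=\sum_{J\subset[s]}(n-n_J)\,\delta_J.
\]
\end{lemma}
\begin{proof}
Let $\ell\subset\PP(W)$ be a general line. The singular tuples of the tensors of $\ell$ form a curve $C\subset\ell\times X$, the zero scheme of a section of $\OO_\ell(1)\boxtimes E$. By Propositions~\ref{pro:fold} and~\ref{pro:special}, the curve $C$ is smooth. The map $C\to\ell$ has degree $N$ and has exactly $\deg\Delta+\beta$ ramification points, all simple.

For each $J$ there are $\delta_J$ special tuples on $C$ whose isotropic entries are indexed by $J$. Now $\sigma^2$ is a rational section of $\OO_\ell(2)|_C$, and $q(x_j)$ is a section of $\OO(2h_j)|_C$. Their zeros and poles are given by Proposition~\ref{pro:special}. This yields the first identity, together with
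\[
2\,h_j\cdot C=\sum_{J\ni j}\delta_J.
\]
We have $c_1(E)=\sum_j\big(h_j+n_j(L-h_j)\big)$, so $K_X+c_1(E)=\sum_j(n\mu_j-2n_j)h_j$. By adjunction, $\deg K_C=(K_X+c_1(E))\cdot C+(n-2)N$. The Riemann--Hurwitz formula gives
\[
\deg\Delta+\beta=\deg K_C+2N=\frac12\sum_J(n\mu_J-2n_J)\,\delta_J+\frac n2\sum_J(2-\mu_J)\,\delta_J=\sum_J(n-n_J)\,\delta_J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(1) The coefficients of $P_t$ are rational functions on $W$. By Proposition~\ref{pro:special}, the $\sigma_k^2$ are bounded near the general point of a hypersurface $H$, unless $H$ is a component of $X_J^\vee$ with $\mu_J>2$. In that case exactly one of them has a pole, of order $\mu_J-2$. So the coefficients have no poles in codimension one, and they are polynomials. The polynomial
\[
\Disc_zP_t=\prod_{\mu_J>2}f_J^{(\mu_J-2)(2N-2)}\prod_{k<l}(\sigma_k^2-\sigma_l^2)^2
\]
is non-zero, because a general tensor has no tie.

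By Propositions~\ref{pro:tie} and~\ref{pro:special}, at most one of $\Delta$, $B$ and the $f_J$ vanishes on a given $H$. The order of the discriminant along $H$ is as follows.
\begin{itemize}
\item If $\Delta$ vanishes on $H$, the order is three, by Propositions~\ref{pro:fold} and~\ref{pro:tie}.
\item If $B$ vanishes on $H$, the order is two, by Proposition~\ref{pro:tie}.
\item If $f_J$ vanishes on $H$ and $\mu_J=2$, the order is one, by Proposition~\ref{pro:special}.
\item If $f_J$ vanishes on $H$ and $\mu_J<2$, one root is zero and the others are non-zero and distinct. The order is zero.
\item If $f_J$ vanishes on $H$ and $\mu_J>2$, the finite roots are distinct. The second product has a pole of order $(\mu_J-2)(2N-2)$, which the first product cancels. The order is zero.
\item In all other cases the roots are finite and distinct, and the order is zero.
\end{itemize}
This proves \eqref{eq:fact}.

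(2) The degree of $\Delta$ is given by Lemma~\ref{lem:RH}. Each $\sigma_k^2$ is homogeneous of degree two, so the discriminant has degree $(2N-2)\alpha+2N(N-1)$. The degree of $B$ now follows from \eqref{eq:fact}.

Since $n-n_J\ge1$ when $\mu_J\le2$, the formula for $\deg\Delta$ gives $\deg\Delta\ge\sum_{\mu_J\le1}\delta_J$. This sum is positive by the first identity of Lemma~\ref{lem:RH}. So $\Delta$ is not constant, and it is irreducible by Proposition~\ref{pro:fold}(3).

(3) Formula \eqref{eq:medial} and the number of components follow from Proposition~\ref{pro:main components}, Lemma~\ref{lem:count} and Proposition~\ref{pro:exceptional}. If all the $\mu_i$ are even, then $\sigma$ itself is a rational function on $Z$. By the same local descriptions, the rational function
\[
\prod_{\mu_J>2}f_J^{(\mu_J-2)(N-1)/2}\prod_{k<l}(\sigma_k+\sigma_l)
\]
has order one along $H_-$ and order zero along every other hypersurface. Hence $\deg H_-=(N-1)(N+\alpha)/2$.
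\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Here $n=m-1$, and no subset $J$ has $\mu_J=2$. The number $\delta=\delta_\emptyset$ is the degree of the discriminant of a form, and the value of $N$ is given in \cite{CS}. Lemma~\ref{lem:RH} gives $\alpha=2\delta-2N$ and $\deg\Delta=(m-1)\delta$.
\end{proof}

\begin{remark}
The hypothesis $d\ge3$ cannot be dropped, since the medial axis of the matrices of rank one has codimension two. For $d\ge3$ we have not examined whether the Zariski closure of $\mathcal M$ also has components of smaller dimension.
\end{remark}

\section{Explicit degrees in small formats}\label{sec:examples}

With $r=\dim X_J=n-|J|$, the class formula \cite[Chapter 2]{GKZ} reads
\begin{equation}\label{eq:deltaJ}
\delta_J=\sum_{k=0}^{r}(k+1)\int_{X_J}c_{r-k}(\Omega^1_{X_J})\,L^k
=\int_X\frac{\prod_{i=1}^s(1-h_i)^{n_i+1}}{(1-L)^2}\prod_{j\in J}\frac{2h_j}{1-2h_j}.
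\end{equation}
The last integral is the coefficient of $h_1^{n_1}\cdots h_s^{n_s}$. It vanishes when $X_J^\vee$ is not a hypersurface.

\begin{example}
For $3\times3\times3$ tensors, $\delta_J=36,30,24,88$ when $|J|=0,1,2,3$. Hence $\alpha=88$, $\beta=72$ and $N=(72+90-88)/2=37$, in agreement with \cite{FO}. There are no exceptional subsets, and
\[
\deg\Delta=6\cdot36+4\cdot90+2\cdot72-72=648,\qquad\deg\mathcal M^1=36\cdot125-\frac{3\cdot648+72}{2}=3492.
\]
Further values are listed below. A sum in the last column stands for $\deg H_++\deg H_-$.
\[
\begin{array}{l|rrrrrr}
\text{format}&N&\alpha&\beta&\deg\Delta&\deg B&\deg\mathcal M^1\\\hline
2\times2\times2&6&8&0&36&16&4\\
2\times2\times3&8&8&16&48&32&16\\
2\times3\times3&15&24&32&156&296&276\\
2\times2\times2\times2&24&32&48&240&904&904\\
S^2\C^2\otimes\C^2&4&4&0&12&6&4\\
S^2\C^2\otimes S^2\C^2&8&8&8&24&72&8+56\\
S^4\C^2&4&4&0&6&15&3+12\\
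S^3\C^3&7&10&0&24&66&66\\
S^3\C^4&15&34&0&96&542&542
\end{array}
\]
\end{example}

\begin{example}
For $2\times2\times2$ tensors, the degree lets us write down the equation of $\mathcal M^1$. Let $x,y\in S$ be general, and suppose that they are singular tuples of $t$ with $\sigma_x=\sigma_y$. Since $W=T_x\oplus T_y$, the tensor $t$ is determined by this common value. It is therefore fixed by the product of the three reflections that exchange $x_i$ and $y_i$.

Put $\varepsilon_0=(1,\sqrt{-1})$, $\varepsilon_1=(1,-\sqrt{-1})$ and $u_{ijk}=t(\varepsilon_i,\varepsilon_j,\varepsilon_k)$. A reflection sends $\varepsilon_0$ to $c\,\varepsilon_1$ and $\varepsilon_1$ to $c^{-1}\varepsilon_0$, for some $c\ne0$. It follows that
\[
u_{001}u_{010}u_{100}u_{111}=u_{110}u_{101}u_{011}u_{000}
\]
on $\mathcal M^1$. As $\deg\mathcal M^1=4$, this quartic is the equation of $\mathcal M^1$.
\end{example}

\end{document}
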